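\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\title[Bayart's theorem on the tridisc]{A short proof of Bayart's theorem on composition operators on the Hardy space of the tridisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\RR{\mathbb R}
\def\TT{\mathbb T}
\def\DD{\mathbb D}
\def\CC{\mathbb C}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Ree}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
Bayart has determined which holomorphic self-maps of the tridisc, of class $\mathcal C^3$ up to the boundary, induce bounded composition operators on the Hardy space. We give a short proof of his theorem, which also applies to symbols of class $\mathcal C^2$. Apart from the Hardy--Littlewood maximal theorem on the circle, it uses only elementary analysis.
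\end{abstract}

\maketitle

\section{Introduction}

A holomorphic self-map $\phi$ of a domain acts on holomorphic functions by $C_\phi(f)=f\circ\phi$. On the Hardy space of the unit disc $\DD$, Littlewood's principle shows that $C_\phi$ is always bounded. In higher dimensions even a polynomial symbol may give an unbounded operator, and one looks for a criterion in terms of the derivatives of $\phi$ at the points where it reaches the boundary. For smooth self-maps of the ball, such a criterion is due to Wogen \cite{Wo88}.

On the polydisc, Koo, Stessin and Zhu \cite{KSZ08} showed that the Jacobian of $\phi$ must not vanish at the points of $\TT^d$ which are sent into $\TT^d$. Bayart \cite{Ba11} settled the case of affine symbols. Kosi\'nski \cite{Ko23} proved that a rank condition is sufficient in every dimension, and deduced the answer for $H^2(\DD^2)$. The answer for $H^2(\DD^3)$, in which second derivatives appear, was then found by Bayart \cite{Ba23}. It is Theorem \ref{thm:main} below, and our purpose is to give a simpler proof of it.

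In \cite{Ba23}, sufficiency is obtained by estimating weighted volumes of preimages of Carleson boxes. This is done with the parametrized Morse lemma in three cases, and with the estimates of \cite{Ko23} in the others. An embedding theorem from \cite{Ba11} for the Bergman spaces $A^2_\beta$, with constants independent of $\beta$, is then used to let $\beta$ tend to $-1$ (on this step, see Remark \ref{rem:uniform}). The recent general criteria of Bayart and Dorval \cite{BD26} reach the Hardy space through the same limit. Necessity is obtained from \cite{KSZ08} and from four separate constructions.

We work on the torus $\TT^3$ only. For sufficiency, we push each coordinate of $\phi$ which is close to the unit circle onto that circle, along a logarithmic spiral. Such a spiral is nontangential, so $|f\circ\phi|$ is dominated by the nontangential maximal function of $f$ at the endpoint. It is therefore enough that the endpoints be distributed with a bounded density. When the gradients of these coordinates are independent, radii will do. The main observation is that, when two gradients are dependent, Bayart's conditions allow us to succeed with two spirals \emph{turning in opposite directions}. For necessity, we rescale and apply Fatou's lemma. Neither direction needs a discussion of signatures, and no result of the papers quoted above is used.

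The use of maximal functions to prove Carleson embeddings is classical; see \cite{Ch79} for the bidisc. Three other ingredients are adapted from \cite{Ba23}: adding a large multiple of one quadratic form to another to make it definite, bounding the area between two level curves of a function with definite Hessian, and using the area under a hyperbola to disprove continuity (Lemmas 3.9, 3.5 and 3.3 and Sections 4 and 5 there).

\medskip

{\sc Organization of the paper.} The theorem is stated in Section \ref{sec:statement}. In Section \ref{sec:prelim} we reformulate its conditions and prepare three tools. Necessity is proved in Section \ref{sec:nec}, the spirals are chosen in Section \ref{sec:density}, and the proof is completed in Section \ref{sec:proof}. Section \ref{sec:remarks} contains an example and two remarks.

\medskip

{\sc Notations.} We write $A\lesssim B$ when $A\leq CB$ for a constant $C$ which may depend on the symbol and on the point under study, but not on the test function or on the parameter $\delta$. Lebesgue measure on $\RR^3$ is denoted by $\lambda_3$, and the norm of $H^2(\DD^3)$ by $\|\cdot\|$. For a holomorphic function which is continuous on $\overline{\DD}^3$, this is its norm in $L^2(\TT^3)$. For $\xi\in\TT^3$ and $\theta\in\RR^3$, we put $\xi e^{i\theta}=(\xi_ke^{i\theta_k})_{k=1}^3$. Finally, $\phi_I=(\phi_j)_{j\in I}$ for $I\subset\{1,2,3\}$.

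\section{Terminology and statement of the theorem}\label{sec:statement}

From now on, $\phi:\DD^3\to\DD^3$ is holomorphic and has a $\mathcal C^2$ extension to $\overline{\DD}^3$. Given $\xi\in\TT^3$ and an index $j$ with $|\phi_j(\xi)|=1$, we set
$$\psi_j(\theta)=\overline{\phi_j(\xi)}\,\phi_j(\xi e^{i\theta}),\qquad\theta\in\RR^3.$$

Suppose that $I$ has two elements, say $I=\{1,2\}$, that $\phi_I(\xi)\in\TT^2$, and that the complex gradients $\nabla\phi_1(\xi)$, $\nabla\phi_2(\xi)$ are linearly dependent. We then call $(I,\xi)$ a \emph{dependent pair}. As we check in Lemma \ref{lem:log}, there are in this case expansions
\begin{equation}\label{eq:expansion}
\begin{aligned}
\Imm\psi_j(\theta)&=\kappa_j\big(L(\theta)+A_j(\theta)\big)+o(|\theta|^2),\\
\Ree\psi_j(\theta)&=1-Q_j(\theta)+o(|\theta|^2)
\end{aligned}
\end{equation}
for $j=1,2$, with $\kappa_j>0$, a linear form $L\neq0$, and quadratic forms $A_j$ and $Q_j\geq0$. Put
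$$N=\ker(Q_1+Q_2),\qquad R=A_1-A_2.$$
Bayart's invariants are\footnote{Thus $\kappa_1\kappa_2R$ is the quadratic part of $\kappa_2\Imm\psi_1-\kappa_1\Imm\psi_2$. This is the form used in the proofs of \cite[Sections 4 and 5]{Ba23}; in the definition displayed in \cite[Section 2]{Ba23}, the factors $\kappa_j$ have to be absorbed in the coefficients $a_{j,k,l}$. The restriction to $N$ is performed there by deleting monomials in an adapted basis.}
$$s(\phi,I,\xi)=\operatorname{rank}(Q_1+Q_2)=3-\dim N,\qquad r(\phi,I,\xi)=\operatorname{signature}(R|_N).$$
For symbols of class $\mathcal C^3$, the following statement is \cite[Theorem 2.1]{Ba23}.

\begin{theorem}\label{thm:main}
Let $\phi$ be a holomorphic self-map of $\DD^3$ with a $\mathcal C^2$ extension to $\overline{\DD}^3$. The operator $C_\phi$ is bounded on $H^2(\DD^3)$ if and only if the two conditions below hold.
\begin{enumerate}[(1)]
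\item The differential $\mathrm d\phi(\xi)$ is invertible whenever $\xi\in\TT^3$ and $\phi(\xi)\in\TT^3$.
\item Whenever $\xi\in\TT^3$, $|I|=2$ and $\phi_I(\xi)\in\TT^2$, either the gradients $\nabla\phi_j(\xi)$, $j\in I$, are linearly independent, or they are dependent and one of the following occurs:
\begin{enumerate}[(a)]
\item $s(\phi,I,\xi)=3$;
\item $s(\phi,I,\xi)=2$ and $r(\phi,I,\xi)\in\{(1,0),(0,1)\}$;
\item $s(\phi,I,\xi)=1$ and $r(\phi,I,\xi)\in\{(2,0),(0,2)\}$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

\subsection{Logarithms at a boundary point}

Let $\xi\in\TT^3$ and let $I$ be a set of indices such that $|\phi_j(\xi)|=1$ for $j\in I$. On a small ball $\mathcal U\subset(-\pi,\pi)^3$ centred at $0$, we write
$$\psi_j=e^{iu_j-v_j},\qquad j\in I,$$
where $u_j$ and $v_j$ are real $\mathcal C^2$ functions vanishing at $0$. We set $L_j=\mathrm du_j(0)$. Since $v_j\geq0$, there is a quadratic form $q_j\geq0$ such that
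\begin{equation}\label{eq:v}
v_j(\theta)=q_j(\theta)+o(|\theta|^2).
\end{equation}
These notations are kept for the rest of the paper.

\begin{lemma}\label{lem:log}
\begin{enumerate}[(i)]
\item Each $L_j$ is nonzero. The forms $L_j$, $j\in I$, are linearly independent if and only if the gradients $\nabla\phi_j(\xi)$, $j\in I$, are.
\item If $(\{1,2\},\xi)$ is a dependent pair, then \eqref{eq:expansion} holds, and
\begin{equation}\label{eq:u}
u_j(\theta)=\kappa_j\big(L(\theta)+A_j(\theta)\big)+o(|\theta|^2),\qquad j=1,2.
\end{equation}
Moreover, one of the conditions (a), (b), (c) is satisfied if and only if
\begin{equation}\label{eq:star}
R,\ q_1\text{ and }q_2\text{ have no common zero in }\ker L\setminus\{0\}.\tag{$*$}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By the chain rule,
$$L_j(\theta)=\overline{\phi_j(\xi)}\sum_{k=1}^3\xi_k\frac{\partial\phi_j}{\partial z_k}(\xi)\,\theta_k.$$
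The real matrix of the $L_j$ is thus obtained from the matrix of the gradients by multiplying rows and columns by unimodular numbers, so the two have the same rank. The function $h(z)=1-\Ree\big(\overline{\phi_j(\xi)}\phi_j(z\xi)\big)$ is positive and harmonic on $\DD$, and Harnack's inequality gives
$$L_j(1,1,1)=\lim_{\rho\to1^-}\frac{h(\rho)}{1-\rho}\geq\frac{h(0)}2>0.$$

(ii) By what precedes, $L_j=\kappa_jL$ with $L\neq0$ and $\kappa_j>0$. Define $A_j$ by the Taylor expansion \eqref{eq:u}. Since
$$\Imm\psi_j=u_j+O(|\theta|^3),\qquad\Ree\psi_j=1-v_j-\tfrac12u_j^2+O(|\theta|^3),$$
we obtain \eqref{eq:expansion} with $Q_j=q_j+\frac12\kappa_j^2L^2$. All these forms being nonnegative,
$$N=\{\theta\in\ker L:\ q_1(\theta)=q_2(\theta)=0\}.$$
So $N$ has dimension $0$, $1$ or $2$. Condition (a) says that $N=\{0\}$, while (b) and (c) say, in the other two cases, that $R$ is definite on $N$. Together they say that $R$ has no zero in $N\setminus\{0\}$, which is \eqref{eq:star}.
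\end{proof}

\subsection{A test for discontinuity}

Here and in the next subsection we use the inequality $|e^z-1|\leq|z|$, valid for $\Ree z\leq0$. The first tool is the usual test on reproducing kernels.

\begin{lemma}\label{lem:test}
For $\delta>0$, let $E_\delta=\{\theta\in\mathcal U:\ |u_j(\theta)|+v_j(\theta)<\delta\text{ for all }j\in I\}$. If $C_\phi$ is bounded, then $\lambda_3(E_\delta)\lesssim\delta^{|I|}$.
\end{lemma}

\begin{proof}
The function
$$f(w)=\prod_{j\in I}\frac{\delta}{1+\delta-\overline{\phi_j(\xi)}w_j}$$
satisfies $\|f\|^2=(\delta/(2+\delta))^{|I|}$. For $\theta\in E_\delta$ we have $|1-\psi_j(\theta)|\leq\delta$ for all $j\in I$, hence $|f\circ\phi(\xi e^{i\theta})|\geq2^{-|I|}$. Therefore $\lambda_3(E_\delta)\lesssim\|f\circ\phi\|^2\lesssim\delta^{|I|}$.
\end{proof}

\subsection{A test for continuity}

For $\alpha>1$ and $t\in\RR$, consider the Stolz region
$$\Gamma_\alpha(t)=\{w\in\overline\DD:\ |w-e^{it}|\leq\alpha(1-|w|)\}.$$
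We use the Hardy--Littlewood theorem in the following form (see \cite[Chapters 8 and 11]{Ru87}): the maximal operator $M$ of the circle is bounded on $L^2(\TT)$, and the Poisson integral of a function $g\geq0$ is at most $C_\alpha Mg(e^{it})$ on $\Gamma_\alpha(t)\cap\DD$.

For a holomorphic polynomial $f$ in three variables and $t\in\RR^3$, put
$$f^*(t)=\sup\{|f(w)|:\ w_j\in\Gamma_\alpha(t_j),\ j=1,2,3\}.$$
By continuity, the supremum may be restricted to $w\in\DD^3$, where $|f|$ is at most the iterated Poisson integral of its values on $\TT^3$. Hence $f^*(t)\leq C_\alpha^3(M_1M_2M_3|f|)(e^{it})$, where $M_k$ acts on the $k$-th variable, and Fubini's theorem gives
\begin{equation}\label{eq:max}
\int_{(-\pi,\pi)^3}f^*(t)^2\,dt\lesssim\|f\|^2.
\end{equation}

Let us say that a continuous map $\tau$, defined near $0\in\RR^3$ and with values in $\RR^p$, has \emph{bounded density} if there is a neighbourhood $\mathcal V$ of $0$ such that
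\begin{equation}\label{eq:density}
\int_{\mathcal V}F(\tau(\theta))\,d\theta\lesssim\int_{\RR^p}F(t)\,dt\qquad\text{for all Borel functions }F\geq0.
\end{equation}
This property is preserved by a local $\mathcal C^1$ change of coordinates in $\RR^3$ and by a linear change of coordinates in $\RR^p$. In particular it holds when $\tau$ is $\mathcal C^1$ and $\mathrm d\tau(0)$ is onto, because $\tau$ is then a projection in suitable coordinates.

\begin{lemma}\label{lem:spiral}
Let $\xi\in\TT^3$ and $I=\{j:\ |\phi_j(\xi)|=1\}$. Assume that $I$ is empty, or that there are real numbers $m_j$ for which
$$\tau=(u_j+m_jv_j)_{j\in I}$$
has bounded density. Then there is a neighbourhood $\mathcal V$ of $0$ such that, for all polynomials $f$,
$$\int_{\mathcal V}|f\circ\phi(\xi e^{i\theta})|^2\,d\theta\lesssim\|f\|^2.$$
\end{lemma}

\begin{proof}
After rotating the variables of $f$, we may suppose that $\phi_j(\xi)=1$ for $j\in I$. Choose $\mathcal V$ so small that \eqref{eq:density} holds and that, on $\mathcal V$, we have $v_j\leq1$ and $|\tau_j|<\pi$ for $j\in I$, and $|\phi_j(\xi e^{i\theta})|\leq\rho<1$ for $j\notin I$. For $j\in I$,
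$$|\psi_j-e^{i\tau_j}|=|e^{-(1+im_j)v_j}-1|\leq(1+|m_j|)v_j\leq2(1+|m_j|)(1-|\psi_j|),$$
since $v\leq2(1-e^{-v})$ on $[0,1]$. Fix $\alpha$ larger than $2/(1-\rho)$ and than every $2(1+|m_j|)$. For $\theta\in\mathcal V$, the point $\phi_j(\xi e^{i\theta})$ lies in $\Gamma_\alpha(\tau_j(\theta))$ if $j\in I$, and in every $\Gamma_\alpha(t)$ if $j\notin I$. Thus, for any value $t'\in(-\pi,\pi)^{3-|I|}$ of the variables with index outside $I$,
$$\int_{\mathcal V}|f\circ\phi(\xi e^{i\theta})|^2\,d\theta\leq\int_{\mathcal V}f^*(\tau(\theta),t')^2\,d\theta\lesssim\int_{(-\pi,\pi)^{|I|}}f^*(t_I,t')^2\,dt_I,$$
where the last integral means $f^*(t')^2$ if $I$ is empty. It remains to average over $t'$ and to apply \eqref{eq:max}.
\end{proof}

\subsection{A geometric lemma}

We need one family of maps with bounded density besides the submersions.

\begin{lemma}\label{lem:fold}
Let $a$ and $g$ be real $\mathcal C^2$ functions defined near $0\in\RR^3$ and vanishing at $0$. Assume that $\mathrm da(0)\neq0$, that $\mathrm dg(0)=0$, and that $\mathrm d^2g(0)$ is positive definite on $\ker\mathrm da(0)$. Then $(a,g)$ has bounded density.
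\end{lemma}

\begin{proof}
Take $\mathcal C^2$ coordinates $(x,y)\in\RR\times\RR^2$ centred at $0$, with $x=a$. Because $\mathrm dg(0)=0$, the Hessian of $g$ at $0$ transforms as a quadratic form, so $\mathrm d^2_yg(0)$ is positive definite. There are therefore $c>0$, an interval $J$ and a closed disc $B$, both centred at the origin, such that $\mathrm d_y^2g\geq c\,\mathrm{Id}$ on $J\times B$.

Fix $x\in J$ and let $y_0$ be a point of $B$ where $g(x,\cdot)$ is smallest. A ray issued from $y_0$ with unit direction $\omega$ meets $B$ along a segment $\{y_0+\rho\omega:\ 0\leq\rho\leq\ell\}$. If $\ell>0$, the function $\gamma(\rho)=g(x,y_0+\rho\omega)$ satisfies $\gamma'(0)\geq0$ and $\gamma''\geq c$, whence $\gamma'(\rho)\geq c\rho$. For a Borel function $F\geq0$, this gives
$$\int_0^\ell F(x,\gamma(\rho))\,\rho\,d\rho\leq\frac1c\int_0^\ell F(x,\gamma(\rho))\,\gamma'(\rho)\,d\rho\leq\frac1c\int_\RR F(x,t)\,dt.$$
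Integrating over $\omega$, and then over $x$, we find
\[
\int_J\int_BF(x,g(x,y))\,dy\,dx\leq\frac{2\pi}c\int_{\RR^2}F(x,t)\,dx\,dt.\qedhere
\]
\end{proof}

\section{Discontinuity when the symbol has a degenerate boundary point}\label{sec:nec}

\begin{theorem}\label{thm:nec}
Let $\xi\in\TT^3$. The operator $C_\phi$ is unbounded in each of the following situations:
\begin{enumerate}[(i)]
\item $\phi(\xi)\in\TT^3$ and $\mathrm d\phi(\xi)$ is singular;
\item $(I,\xi)$ is a dependent pair for which \eqref{eq:star} fails.
\end{enumerate}
\end{theorem}

\begin{proof}
We show that $\delta^{-|I|}\lambda_3(E_\delta)\to\infty$ as $\delta\to0$, which is enough by Lemma \ref{lem:test}.

(i) Take $I=\{1,2,3\}$. The forms $L_j$ are dependent by Lemma \ref{lem:log}, so the set $\Omega=\{\theta:\ |L_j(\theta)|<1,\ j=1,2,3\}$ has infinite volume. If $\theta\in\Omega$, then $\delta\theta\in E_\delta$ for all small $\delta$, because $\delta^{-1}(|u_j|+v_j)(\delta\theta)\to|L_j(\theta)|$. By Fatou's lemma,
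$$\liminf_{\delta\to0}\delta^{-3}\lambda_3(E_\delta)\geq\lambda_3(\Omega)=\infty.$$

(ii) Say $I=\{1,2\}$. Choose linear coordinates $(x,y)\in\RR\times\RR^2$ in which $L=x$ and in which $R$, $q_1$, $q_2$ all vanish at the point $x=0$, $y=(1,0)$. This only multiplies volumes by a constant. By \eqref{eq:v} and \eqref{eq:u}, as $\delta\to0$,
$$\delta^{-1}(|u_j|+v_j)(\delta x,\sqrt\delta\,y)\longrightarrow\kappa_j|x+A_j(0,y)|+q_j(0,y),\qquad j=1,2.$$
Let $\Omega$ be the set where both limits are less than $1$. The map $(x,y)\mapsto(\delta x,\sqrt\delta\,y)$ has Jacobian $\delta^2$, so Fatou's lemma now gives
$$\liminf_{\delta\to0}\delta^{-2}\lambda_3(E_\delta)\geq\lambda_3(\Omega).$$
For $0<\varepsilon<1$, consider the set defined by
$$y_1>1,\qquad|y_2|<\varepsilon/y_1,\qquad|x+A_2(0,y)|<\varepsilon.$$
Its volume is $\int_1^\infty4\varepsilon^2\,dy_1/y_1=\infty$. The forms $R(0,y)$, $q_1(0,y)$ and $q_2(0,y)$ are linear combinations of $y_1y_2$ and $y_2^2$, so they are uniformly $O(\varepsilon)$ on this set. The same is then true of $x+A_1(0,y)=x+A_2(0,y)+R(0,y)$. For small $\varepsilon$ the set is thus contained in $\Omega$, and $\lambda_3(\Omega)=\infty$.
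\end{proof}

\section{A density estimate when two gradients are dependent}\label{sec:density}

\begin{theorem}\label{thm:density}
Let $(\{1,2\},\xi)$ be a dependent pair satisfying \eqref{eq:star}. There is a real number $m$ such that
$$\tau=(u_1+m\kappa_1v_1,\ u_2-m\kappa_2v_2)$$
has bounded density.
\end{theorem}

\begin{proof}
By \eqref{eq:star}, either $N=\{0\}$ or $R$ is definite on $N$. Exchanging the two indices changes the signs of $R$ and of $m$, so we may suppose that $R>0$ on $N\setminus\{0\}$. The compact set of unit vectors of $\ker L$ at which $R\leq0$ is then disjoint from $N$, and $q_1+q_2$ is bounded below on it by a positive constant. Hence $R+m(q_1+q_2)$ is positive definite on $\ker L$ for some large $m>0$. For this value of $m$, set
$$a=\frac{\tau_2}{\kappa_2},\qquad g=\frac{\tau_1}{\kappa_1}-\frac{\tau_2}{\kappa_2}.$$
By \eqref{eq:v} and \eqref{eq:u},
$$\mathrm da(0)=L,\qquad g=R+m(q_1+q_2)+o(|\theta|^2).$$
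Lemma \ref{lem:fold} shows that $(a,g)$ has bounded density. So does $\tau=(\kappa_1(a+g),\kappa_2a)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Conditions (1) and (2) are necessary by Theorem \ref{thm:nec} and Lemma \ref{lem:log}(ii).

Conversely, assume that they hold. Let $\xi\in\TT^3$ and $I=\{j:\ |\phi_j(\xi)|=1\}$. We check the hypothesis of Lemma \ref{lem:spiral}, and may suppose $I\neq\varnothing$. If the forms $L_j$, $j\in I$, are independent, then $(u_j)_{j\in I}$ is a submersion at $0$ and we take $m_j=0$. If they are dependent, Lemma \ref{lem:log}(i) and condition (1) exclude $|I|=1$ and $|I|=3$. So $(I,\xi)$ is a dependent pair. It satisfies \eqref{eq:star} by condition (2) and Lemma \ref{lem:log}(ii), and Theorem \ref{thm:density} provides the $m_j$.

Lemma \ref{lem:spiral} therefore applies at every point of $\TT^3$. Finitely many of the resulting neighbourhoods cover $\TT^3$, and we obtain $\|f\circ\phi\|\lesssim\|f\|$ for all polynomials $f$. Polynomials are dense in $H^2(\DD^3)$ and convergence in norm implies pointwise convergence in $\DD^3$, so the inequality extends to every $f\in H^2(\DD^3)$. This proves Theorem \ref{thm:main}.\qed

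\section{An example and two remarks}\label{sec:remarks}

Nothing in this section is needed for the proof. We first use one of the symbols of \cite[Section 7]{Ba23} to show why radii have to be replaced by spirals.

\begin{example}
Let $\phi=(h,h,0)$ with $h(z)=(z_1+z_2+z_3)/3$, and let $\xi=(1,1,1)$. Then $u_1=u_2=u$ and $v_1=v_2=v$, where
$$u=\tfrac13(\theta_1+\theta_2+\theta_3)+o(|\theta|^2),\qquad v=\tfrac16|\theta|^2-\tfrac1{18}(\theta_1+\theta_2+\theta_3)^2+o(|\theta|^2).$$
The radial projection $(u,u)$ takes its values in a line, so it does not have bounded density. The map $(u+v,u-v)$ does, by Lemma \ref{lem:fold} applied to $(u,v)$.
\end{example}

\begin{remark}
The proofs of Lemma \ref{lem:log}(i) and Lemma \ref{lem:spiral} are valid on $\DD^d$ for symbols of class $\mathcal C^1$. Taking all $m_j=0$, we recover the Hardy space part of Kosi\'nski's rank theorem \cite{Ko23}: $C_\phi$ is bounded on $H^2(\DD^d)$ if $\mathrm d\phi_I(\xi)$ has rank $|I|$ whenever $\xi\in\TT^d$ and $\phi_I(\xi)\in\TT^{|I|}$.
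\end{remark}

\begin{remark}\label{rem:uniform}
There is a reason other than brevity to avoid the Bergman spaces. Let $V_\beta$ be the probability measure on $\DD^d$ proportional to $\prod_k(1-|z_k|^2)^\beta$ times the volume. As quoted in \cite[Lemma 8.1]{Ba23}, the embedding theorem of \cite{Ba11} asserts that if a measure $\mu$ satisfies $\mu(S)\leq KV_\beta(S)$ for all boxes $S=\{z:\ |z_k-\eta_k|\leq\delta_k\}$, $\eta\in\TT^d$, $\delta_k\in(0,2]$, then the norm of the embedding $A^2_\beta\to L^2(\mu)$ is bounded in terms of $K$ and $d$ only, for all $\beta\in(-1,0]$.

This cannot hold for arbitrary measures when $d=2$. By Carleson's counterexample \cite{Ca74}, there is a measure $\mu$ on $\DD^2$ with $\mu(S)\leq\delta_1\delta_2$ for all boxes, such that $H^2(\DD^2)$ does not embed in $L^2(\mu)$. Its restriction $\mu_\rho$ to $\rho\DD^2$, $\rho<1$, only charges boxes with $\delta_1,\delta_2\geq1-\rho$. Since $V_\beta(S)\geq c(\delta_1\delta_2)^{2+\beta}$ with an absolute constant $c>0$, we have $\mu_\rho(S)\leq2c^{-1}V_\beta(S)$ for all $S$ once $\beta$ is close enough to $-1$. The norm of $A^2_\beta$ is dominated by that of $H^2$, so the embeddings $H^2(\DD^2)\to L^2(\mu_\rho)$ would be bounded uniformly in $\rho$, a contradiction.

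This argument does not disprove the criterion for composition operators \cite[Lemma 3.1]{Ba23} which is drawn from that theorem, since the criterion involves only special measures. The proof given above is independent of both statements.
\end{remark}

\end{document}
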